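\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sb}{\overline{S}}

\title{Palm measures of Fock and Bergman point processes:\\
a short proof of equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bufetov and Qiu proved that the determinantal point process of a generalized
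Fock space has equivalent reduced Palm measures of any given order, and that
the Radon--Nikodym derivatives are regularized multiplicative functionals. For
generalized Bergman spaces they obtained the same conclusion for Palm measures
of arbitrary orders. We give a short proof of both theorems, including almost
sure convergence of the regularized sums along all radii. The main step is to
estimate the product of the expectations of a multiplicative functional and of
its reciprocal. This product is the determinant of a positive operator, and
the inequality $\det(1+X)\le e^{\tr X}$ is all that is needed to bound it. No
regularized determinants or higher Schatten classes are used.
\end{abstract}

\section{Introduction}

\subsection{Main results}

\subsubsection{The case of $\C$}

Write $\lambda$ for planar Lebesgue measure. Consider a real function
$\psi\in C^2(\C)$ such that, for some constants $m,M>0$,
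\begin{equation}\label{sub-h}
m\le\Delta\psi\le M .
\end{equation}
The entire functions in $L^2(\C,e^{-2\psi}d\lambda)$ form the generalized Fock
space $\mathscr F_\psi$. Its reproducing kernel $B_\psi$ defines a
determinantal point process $\PP_{B_\psi}$. For a tuple $\q$ of distinct
points, $\PP_{B_\psi}^\q$ stands for the reduced Palm measure at $\q$. Our
purpose is to give a simple proof of the following theorem.

\begin{thm}[Bufetov and Qiu {\cite[Theorem 1.1]{BQ}}]\label{thm-A}
Assume \eqref{sub-h}. Let $\p,\q\in\C^\ell$ be tuples of distinct points, and
put $\beta(z)=\prod_{i=1}^\ell (z-p_i)/(z-q_i)$.
\begin{itemize}
\item[1)] For $\PP^\q_{B_\psi}$-almost every configuration $\ZZ$ there is a
finite limit
\[
\Sigma_{\p,\q}(\ZZ)=\lim_{R\to\infty}\Big(\sum_{z\in\ZZ,\,|z|\le R}\log|\beta(z)|
-\E_{\PP^\q_{B_\psi}}\sum_{z\in\ZZ,\,|z|\le R}\log|\beta(z)|\Big),
\]
and $e^{2\Sigma_{\p,\q}}\in L^1(\PP^\q_{B_\psi})$.
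\item[2)] The measures $\PP^\p_{B_\psi}$ and $\PP^\q_{B_\psi}$ are equivalent,
with
\[
\frac{d\PP^\p_{B_\psi}}{d\PP^\q_{B_\psi}}
=\frac{e^{2\Sigma_{\p,\q}}}{\E_{\PP^\q_{B_\psi}}e^{2\Sigma_{\p,\q}}}.
\]
\end{itemize}
\end{thm}

\begin{rem}
The Ginibre case $\psi(z)=|z|^2/2$ is due to Osada and Shirai \cite{OS}, who
passed to the limit from finite ensembles. It is also shown in \cite{BQ} that
$\PP_{B_\psi}$ is rigid, so that Palm measures of different orders are
singular. That is a separate argument, and we do not revisit it.
\end{rem}

\subsubsection{The case of $\D$}

Let $\omega$ be a Bergman weight on the unit disc. This means that
$\omega\ge0$ is integrable, that the holomorphic functions in
$L^2(\D,\omega\,d\lambda)$ form a closed subspace $\mathscr B_\omega$, and that
point evaluations on $\mathscr B_\omega$ are locally uniformly bounded. Suppose
that the reproducing kernel $B_\omega$ satisfies
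\begin{equation}\label{w-cond}
\int_\D(1-|z|)^2B_\omega(z,z)\,\omega(z)\,d\lambda(z)<\infty .
\end{equation}
Put $b_\p(z)=\prod_i(z-p_i)/(1-\bar p_iz)$. The empty tuple is allowed, with
$b_\varnothing=1$ and $\PP_{B_\omega}^\varnothing=\PP_{B_\omega}$.

\begin{thm}[Bufetov and Qiu {\cite[Theorem 1.4, Proposition 1.5]{BQ}}]
\label{thm-B}
Assume \eqref{w-cond}. Let $\p\in\D^\ell$, $\q\in\D^k$ be tuples of distinct
points, where $k,\ell\ge0$, and put $\beta=b_\p/b_\q$. Fix $r_0\in(0,1)$
greater than all $|p_i|$ and $|q_j|$.
\begin{itemize}
\item[1)] For $\PP^\q_{B_\omega}$-almost every $\ZZ$ there is a finite limit
\[
S_{\p,\q}(\ZZ)=\lim_{r\to1^-}\Big(\sum_{z\in\ZZ,\,|z|\le r}\log|\beta(z)|
-\E_{\PP^\q_{B_\omega}}\sum_{z\in\ZZ,\,r_0<|z|\le r}\log|\beta(z)|\Big),
\]
and $e^{2S_{\p,\q}}\in L^1(\PP^\q_{B_\omega})$.
\item[2)] The measures $\PP^\p_{B_\omega}$ and $\PP^\q_{B_\omega}$ are
equivalent, with
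\[
\frac{d\PP^\p_{B_\omega}}{d\PP^\q_{B_\omega}}
=\frac{e^{2S_{\p,\q}}}{\E_{\PP^\q_{B_\omega}}e^{2S_{\p,\q}}}.
\]
\end{itemize}
\end{thm}

\begin{rem}
In \cite{BQ} the expectation is taken over the whole disc $|z|\le r$. Whenever
that expectation is finite, as it is for locally bounded $\omega$, the two
versions of $S_{\p,\q}$ differ by a constant, which cancels in 2). The version
above makes sense for every Bergman weight.
\end{rem}

\begin{rem}
For $\omega\equiv1$ the equivalence goes back to Holroyd and Soo \cite{HS}.
Bufetov, Fan and Qiu \cite{BFQ} proved equivalence for domains carrying a
non-constant bounded holomorphic function, by means of conditional measures;
their hypothesis excludes $\C$. For the standard radial weights on $\D$, a
change of measure of this type is derived from finite ensembles in \cite{FGHZ}.
\end{rem}

\subsection{The approach to the Radon--Nikodym derivatives}

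We keep the starting point of \cite{BQ}: multiplication by $\beta$ carries one
Palm subspace onto the other. By a theorem of Bufetov \cite{B12}, multiplying
the subspace by $\sqrt g$ multiplies the measure by $\prod_{x\in\ZZ}g(x)$, up
to normalization, provided that $g$ is close enough to $1$. Here
$g=|\beta|^2$ is not close enough, and the product must be regularized.
Bufetov \cite{B18} does this when $g-1$ is square integrable against the
intensity, a condition that fails in the plane. Section 7 of \cite{BQ}, which
is the bulk of the proof there, extends the regularization to the Schatten
class of order three. It splits $g$ into factors above and below $1$, expands
the determinants to third order, and proves continuity on a specially
topologized class of functions.

We replace this by one inequality. If $\Pi$ is a projection and
$S_u=\sum_{x\in\ZZ}u(x)$, then
\begin{equation}\label{intro-key}
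\E\, e^{S_u-\E S_u}\ \le\ \E\, e^{S_u}\cdot\E\, e^{-S_u}\ \le\
\exp\iint\big(\cosh(u(x)-u(y))-1\big)|\Pi(x,y)|^2\,d\mu(x)d\mu(y).
\end{equation}
The first step is Jensen's inequality. It removes the divergent mean, so that
no counterterms have to be computed. The second is $\det(1+X)\le e^{\tr X}$
for the product of the Toeplitz operators with symbols $e^{u}$ and $e^{-u}$.
Inequality \eqref{intro-key} makes the truncated functionals uniformly
integrable, and a ratio of two determinants identifies their limit. It also
gives almost sure convergence over all radii, whereas the construction in
\cite{BQ} produces the limit in $L^2$.

\begin{rem}
That exponential moments of $S_u$ are controlled by $\|u\|_\infty$ and the
variance is a result of Breuer and Duits \cite[\S3]{BD}, proved by a cumulant
expansion. Pairing the Toeplitz operators with symbols $a$ and $a^{-1}$ is
familiar from Widom's work on the strong Szeg\H{o} theorem \cite{W}, and
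Bufetov \cite[Lemma 1]{B26} writes the correlation ratio of two multiplicative
functionals as a determinant of a similar kind. We have not met
\eqref{intro-key} itself in the literature. The determinant ratio in
\S\ref{sec-change} is the computation behind \cite{B12}.
\end{rem}

\subsection{Organization of the paper}

Notation is fixed in \S\ref{sec-dpp} and \S\ref{sec-spaces}. In
\S\ref{sec-reg} we state the two general results, Proposition \ref{prop-key}
and Theorem \ref{thm-C}. They are applied to the plane in \S\ref{sec-C} and to
the disc in \S\ref{sec-D}. They are proved in \S\ref{sec-proof}, which can be
read independently of the applications. Apart from standard facts on
determinantal processes and Fredholm determinants, the only result we quote
without proof is Christ's kernel estimate, which is also an input in \cite{BQ}.

\section{Configurations and determinantal point processes}\label{sec-dpp}

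Let $E$ be a locally compact separable metric space with a Radon measure
$\mu$. We call a subset of $E$ bounded if it is relatively compact. For a
locally finite configuration $\ZZ\subset E$ put
\[
S_u(\ZZ)=\sum_{x\in\ZZ}u(x),\qquad \Psi_h(\ZZ)=\prod_{x\in\ZZ}h(x),
\]
where $u$ and $h-1$ are real Borel functions with bounded support.

Let $\Pi$ be a locally trace class orthogonal projection of $L^2(E,\mu)$ onto
a subspace $L$. Its kernel is $\Pi(x,y)=\sum_ie_i(x)\overline{e_i(y)}$, with
$(e_i)$ an orthonormal basis of $L$. There is a unique point process $\PP_\Pi$
such that
\begin{equation}\label{DPP}
\E\,\Psi_h=\det\big(1+(h-1)\Pi\chi_\Lambda\big)
\end{equation}
for every bounded $h$ equal to $1$ off a bounded Borel set $\Lambda$; see
\cite{So,ST}. The functions with $0\le h\le1$ already determine the process.
If $|\alpha|=1$ almost everywhere, then \eqref{DPP} shows that $L$ and
$\alpha L$ give the same process.

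Define
\[
d\rho(x)=\Pi(x,x)\,d\mu(x),\qquad d\sigma(x,y)=|\Pi(x,y)|^2\,d\mu(x)d\mu(y).
\]
The measure $\rho$ is the intensity of $\PP_\Pi$, and we write
$\Sb_u=S_u-\int u\,d\rho$. Since $\Pi$ is a projection, $\sigma$ is symmetric
and both its marginals equal $\rho$. For a bounded real function $u$ set
\[
V_\Pi(u)=\iint|u(x)-u(y)|^2d\sigma=\|u\Pi-\Pi u\|_{HS}^2,\qquad
\|u\|_\Pi=\|u\|_\infty+V_\Pi(u)^{1/2}.
\]
The quantity $\|u\|_\Pi\in[0,\infty]$ is homogeneous, obeys the triangle
inequality, and satisfies
\begin{equation}\label{crude}
\|u\|_\Pi\le\|u\|_\infty+2\|u\|_{L^2(\rho)} .
\end{equation}

We use four properties of Fredholm determinants \cite[Chapter 3]{Si}. They are
multiplicative; they are continuous in the trace norm $\|\cdot\|_1$; one has
$|\det(1+X)|\le e^{\|X\|_1}$; and $\det(1+XY)=\det(1+YX)$ for Hilbert--Schmidt
$X,Y$.

\section{Fock and Bergman spaces and their Palm subspaces}\label{sec-spaces}

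To treat both cases together, let $(E,d\mu,H,K)$ stand for either
\[
(\C,\ e^{-2\psi}d\lambda,\ \mathscr F_\psi,\ B_\psi)\qquad\text{or}\qquad
(\D,\ \omega\,d\lambda,\ \mathscr B_\omega,\ B_\omega).
\]
Let $H(\q)$ consist of the functions in $H$ that vanish at the points of $\q$,
and let $K^\q$ be the orthogonal projection onto $H(\q)$. Then
$K^\q(z,z)\le K(z,z)$. Shirai and Takahashi \cite{ST} showed that $\PP_{K^\q}$
is a version of the reduced Palm measure of $\PP_K$ at $\q$. As in \cite{BQ},
this is the version used for every $\q$.

Let $\beta$ be as in Theorem \ref{thm-A} or Theorem \ref{thm-B}. The next
lemma collects two observations from \cite{BQ}.

\begin{lem}\label{lem-palm}
We have $\beta H(\q)=H(\p)$. The function $|\beta(z)|^2K^\q(z,z)$ is bounded
on compact subsets of $E$.
\end{lem}

\begin{proof}
For $\varphi\in H(\q)$, the function $\beta\varphi$ is holomorphic and
vanishes at the points of $\p$. It is square integrable because $\beta$ is
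bounded off a compact set. Hence $\beta H(\q)\subset H(\p)$, and exchanging
$\p$ and $\q$ gives equality. If the circle $|w|=r$ lies in $E$ and surrounds
the points of $\q$, the maximum principle gives
\[
|\beta(z)\varphi(z)|^2\le\|\varphi\|^2\max_{|w|=r}|\beta(w)|^2K(w,w),
\qquad |z|\le r .
\]
Take the supremum over the unit ball of $H(\q)$.
\end{proof}

\begin{thm}[Christ \cite{Ch}; quoted in this form in {\cite[\S3]{BQ}}]
Under \eqref{sub-h} there exist $C,\delta>0$ with
\begin{equation}\label{christ}
|B_\psi(z,w)|^2e^{-2\psi(z)-2\psi(w)}\le Ce^{-\delta|z-w|},\qquad z,w\in\C .
\end{equation}
\end{thm}

\section{Regularized multiplicative functionals}\label{sec-reg}

\subsection{Statement of the general results}

In this subsection $\Pi$ is any projection as in \S\ref{sec-dpp}, and
expectations refer to $\PP_\Pi$.

\begin{prop}\label{prop-key}
Let $u$ be a bounded real Borel function with bounded support. Then
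\eqref{intro-key} holds. Consequently
\begin{equation}\label{exp}
\log\E\, e^{\Sb_u}\le\tfrac12\cosh(2\|u\|_\infty)\,V_\Pi(u),
\end{equation}
and for each integer $s\ge1$ there is an absolute constant $C_s$ such that
\begin{equation}\label{mom}
\|\Sb_u\|_{L^s(\PP_\Pi)}\le C_s\|u\|_\Pi .
\end{equation}
\end{prop}

Let $E_0\subset E_1\subset\cdots$ be bounded Borel sets such that every
bounded set lies in one of them. For a Borel function $f\colon E\to\R$ put
\[
g=e^f,\qquad u_n=f\chi_{E_n\setminus E_0},\qquad
\varepsilon_n=\|f\chi_{E\setminus E_n}\|_\Pi,\qquad
F_n=S_{f\chi_{E_0}}+\Sb_{u_n}.
\]

\begin{thm}\label{thm-C}
Suppose that $\int_{E_0}g\,d\rho<\infty$, that all $\varepsilon_n$ are finite,
and that $\varepsilon_n\to0$. Then $F_n$ converges in probability to a finite
random variable $F$, and $e^F$ is integrable. The subspace $\sqrt g\,L$ is
closed, the orthogonal projection $\Pi^g$ onto it is locally trace class, and
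\[
\PP_{\Pi^g}=\frac{e^F}{\E\, e^F}\,\PP_\Pi .
\]
\end{thm}

\begin{rem}
This theorem takes the place of \cite[Theorem 4.1]{BQ}, and it assumes less.
Indeed, if $|g-1|\le1/2$ off $E_n$, then
\[
V_\Pi(f\chi_{E_n^c})\le4\iint_{E_n^c\times E_n^c}|g(x)-g(y)|^2d\sigma
+8\iint_{E_n^c\times E_n}|g(x)-1|^2d\sigma ,
\]
and both integrals tend to zero under the hypotheses made there. The further
condition $\int_{E_n^c}|g-1|^3d\rho<\infty$ is not needed, and the required
properties of $\sqrt g\,L$ and $\Pi^g$ are now conclusions.
\end{rem}

\subsection{Application to Palm measures}\label{sec-common}

From here until the end of \S\ref{sec-D} we take
\[
\Pi=K^\q,\qquad f=2\log|\beta|,
\]
with $f$ set to $0$ at the points of $\p$ and $\q$, which form a null set. Let
$D_r=\{|z|\le r\}$. We shall choose radii $r_0<r_1<\cdots$ increasing to the
radius of $E$, with $\p$ and $\q$ in the interior of $D_{r_0}$, and put
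\[
E_n=D_{r_n},\qquad A_n=E_n\setminus E_{n-1},\qquad s_n=\sup_{A_n}|f| .
\]

\begin{lem}\label{lem-common}
Suppose that
\begin{itemize}
\item[(a)] all $\varepsilon_n$ are finite and $\varepsilon_n\to0$;
\item[(b)] $\sup_n\rho(A_n)<\infty$ and $\sum_ns_n^6<\infty$;
\item[(c)] the sequence $\Sb_{u_n}$ converges almost surely.
\end{itemize}
Then, as $r$ increases to the radius of $E$, the variable
\[
F(r)=S_{f\chi_{D_r}}-\int_{D_r\setminus D_{r_0}}f\,d\rho
\]
converges $\PP_{K^\q}$-almost surely to a finite limit $F$. Moreover $e^F$ is
integrable and $\PP_{K^\p}=e^F\,\PP_{K^\q}/\E\,e^F$. In particular, the two
Palm measures are equivalent.
\end{lem}

\begin{proof}
By Lemma \ref{lem-palm} we have $\int_{E_0}g\,d\rho<\infty$, so Theorem
\ref{thm-C} applies. The subspace $\sqrt g\,H(\q)=(|\beta|/\beta)H(\p)$ gives
the same process as $H(\p)$. This proves the formula for $\PP_{K^\p}$, with
$F$ the limit in probability of $F_n=F(r_n)$. The density is positive because
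$F$ is finite. By (c), $F_n\to F$ almost surely. Finally,
\[
\sup_{r_{n-1}\le r\le r_n}|F(r)-F_{n-1}|\le
s_n\big(S_{\chi_{A_n}}+\rho(A_n)\big)=:W_n .
\]
By \eqref{mom}, \eqref{crude} and (b), the variables $S_{\chi_{A_n}}$ are
bounded in $L^6$. Hence $\sum_n\E\, W_n^6<\infty$, and $W_n\to0$ almost surely.
\end{proof}

\section{Case of $\C$}\label{sec-C}

Here $C$ denotes constants depending only on $\psi,\p,\q$. Let
$r_0=2+2\max_i\max(|p_i|,|q_i|)$. Since
$f=2\sum_i(\log|1-p_i/z|-\log|1-q_i/z|)$, we have
\begin{equation}\label{f-decay}
|f(z)|\le C|z|^{-1},\qquad|\nabla f(z)|\le C|z|^{-2},\qquad|z|\ge r_0 .
\end{equation}

\begin{lem}\label{lem-tail}
For $R\ge r_0$ we have $\|f\chi_{\C\setminus D_R}\|_\Pi\le CR^{-1/2}$.
\end{lem}

\begin{proof}
Put $u=f\chi_{\C\setminus D_R}$, so that $\|u\|_\infty\le C/R$. The projection
$K-\Pi$ has rank at most $\ell$, and its commutator with $u$ therefore has
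Hilbert--Schmidt norm at most $2\sqrt\ell\,\|u\|_\infty$. It remains to show
that $V_K(u)\le C/R$.

By \eqref{christ}, any bounded function $v$ satisfies
\[
V_K(v)\le C\int_\C e^{-\delta|\zeta|}\,
\|v(\cdot+\zeta)-v\|_{L^2(\lambda)}^2\,d\lambda(\zeta).
\]
The norm inside is at most $2\|v\|_{L^2(\lambda)}$. For Lipschitz $v$ it is
also at most $|\zeta|\,\|\nabla v\|_{L^2(\lambda)}$. Thus
$V_K(v)\le C\int v^2d\lambda$, and $V_K(v)\le C\int|\nabla v|^2d\lambda$ in
the Lipschitz case.

Write $u=v_1+v_2$ with $v_1(z)=u(z)\min(1,|z|-R)$, and let
$A=\{R<|z|<R+1\}$. The function $v_1$ is Lipschitz, and \eqref{f-decay} gives
\[
|\nabla v_1|\le C|z|^{-2}\chi_{\C\setminus D_R}+CR^{-1}\chi_A,\qquad
|v_2|\le CR^{-1}\chi_A
\]
almost everywhere. As $\lambda(A)\le CR$, both $V_K(v_1)$ and $V_K(v_2)$ are
at most $C/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
We apply Lemma \ref{lem-common} with $r_n=(r_0^2+n)^{1/2}$. Lemma
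\ref{lem-tail} gives $\varepsilon_n\le C(n+1)^{-1/4}$, hence (a). Each $A_n$
has area $\pi$, and $\rho\le C\lambda$ by \eqref{christ}. Also
$s_n\le Cn^{-1/2}$. This gives (b).

By \eqref{mom},
$\|\Sb_{u_j}-\Sb_{u_n}\|_{L^6}\le C_6(\varepsilon_j+\varepsilon_n)$. So
$\Sb_{u_n}$ has a limit $Y$ in $L^6$, and
\[
\sum_n\E\,|Y-\Sb_{u_n}|^6\le C\sum_n(n+1)^{-3/2}<\infty,
\]
which gives (c).

The singularities of $f$ are logarithmic and $\rho\le C\lambda$, so
$c=\int_{D_{r_0}}f\,d\rho$ is finite. The expression under the limit in
Theorem \ref{thm-A} equals $(F(R)-c)/2$. Therefore $2\Sigma_{\p,\q}=F-c$, and
both assertions follow.
\end{proof}

\section{Case of $\D$}\label{sec-D}

Condition \eqref{w-cond} provides no rate of convergence, so we obtain (c) from
a maximal inequality. It is a special case of a theorem of M\'oricz \cite{Mo},
and we include the usual proof by bisection.

\begin{lem}\label{lem-max}
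Let $Y_0,\dots,Y_N$ be random variables and let $t_1,\dots,t_N\ge0$. If
$\|Y_j-Y_i\|_{L^4}^2\le t_{i+1}+\dots+t_j$ for all $i<j$, then
\[
\big\|\max_j|Y_j-Y_0|\big\|_{L^4}\le7\sqrt t,\qquad t=t_1+\dots+t_N .
\]
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Choose $1\le i\le N$ so
that $\sum_{j<i}t_j$ and $\sum_{j>i}t_j$ are both at most $t/2$. Put
$M'=\max_{j<i}|Y_j-Y_0|$ and $M''=\max_{j\ge i}|Y_j-Y_i|$. The maximum in
question is at most $|Y_i-Y_0|+(M'^4+M''^4)^{1/4}$. By the induction
hypothesis its $L^4$ norm is at most
$\sqrt t+2^{1/4}\cdot7\sqrt{t/2}\le7\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The function $f$ is smooth on $\{r_0\le|z|\le1\}$ and vanishes on the unit
circle. Hence $|f(z)|\le C(1-|z|)$ on this annulus. The space $H(\q)$ contains
all polynomials vanishing on $\q$, so $\rho(\D)=\dim H(\q)=\infty$. Since
$\rho(D_r)$ is finite and continuous in $r<1$, we can choose $r_n\uparrow1$
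with $\rho(A_n)=1$ for all $n\ge1$. Then $s_n\le C(1-r_{n-1})$, while by
\eqref{w-cond}
\[
\sum_{n\ge1}(1-r_n)^2\le\int_\D(1-|z|)^2d\rho(z)<\infty .
\]
Thus $\sum_ns_n^2<\infty$, and (b) of Lemma \ref{lem-common} holds.

For $0\le i<j\le\infty$, with $E_\infty=\D$, inequality \eqref{crude} gives
\[
\|f\chi_{E_j\setminus E_i}\|_\Pi\le3\Big(\sum_{i<n\le j}s_n^2\Big)^{1/2}.
\]
The case $j=\infty$ gives (a). By the case $j<\infty$ and \eqref{mom}, Lemma
\ref{lem-max} applies to any block of the sequence $\Sb_{u_n}$, with
$t_n=9C_4^2s_n^2$. By monotone convergence,
\[
\big\|\sup_{j\ge i}|\Sb_{u_j}-\Sb_{u_i}|\big\|_{L^4}
\le21\,C_4\Big(\sum_{n>i}s_n^2\Big)^{1/2}\xrightarrow[i\to\infty]{}0 .
\]
So $\Sb_{u_n}$ is almost surely a Cauchy sequence, which is (c). Lemma
\ref{lem-common} now gives the theorem, with $2S_{\p,\q}=F$.
\end{proof}

\section{Proofs of Proposition \ref{prop-key} and Theorem \ref{thm-C}}
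\label{sec-proof}

\subsection{Toeplitz operators}

We return to the setting of \S\ref{sec-dpp}. For a real function
$a\in L^\infty(\mu)+L^1(\rho)$, define the self-adjoint operator $T_a$ on $L$
by
\[
\langle T_a\varphi,\varphi\rangle=\int a|\varphi|^2d\mu .
\]
It is bounded, since $|\varphi(x)|^2\le\Pi(x,x)\|\varphi\|^2$. We have $T_1=1$
and $\|T_a\|\le\|a\|_\infty$. For $a\in L^1(\rho)$, summing over an
orthonormal basis, separately for the positive and negative parts of $a$,
gives
\[
\|T_a\|_1\le\int|a|\,d\rho,\qquad\tr T_a=\int a\,d\rho .
\]

Call $a\ge0$ \emph{admissible} if $a-1$ has bounded support and belongs to
$L^1(\rho)$. For such $a$,
\begin{equation}\label{det}
\E\,\Psi_a=\det T_a .
\end{equation}
For bounded $a$ this follows from \eqref{DPP} by exchanging the
Hilbert--Schmidt factors $(a-1)\Pi$ and $\Pi\chi_\Lambda$. In general, apply
it to $\min(a,N)$ and let $N\to\infty$, using monotone convergence on the left
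and trace norm continuity on the right. It follows that if $a$ and $a+b$ are
admissible and $T_a$ is invertible, then
\begin{equation}\label{ratio}
\E\,\Psi_{a+b}=\E\,\Psi_a\cdot\det(1+T_a^{-1}T_b).
\end{equation}

\subsection{The exponential inequality}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Jensen's inequality $e^{-\E S_u}\le\E\, e^{-S_u}$ is the first half of
\eqref{intro-key}. For the second half, put $a=e^u-1$ and $b=e^{-u}-1$. The
operators $A=1+T_a$ and $B=1+T_b$ are positive, and so is $A^{1/2}BA^{1/2}$.
Applying $t\le e^{t-1}$ to the eigenvalues of the latter, we get from
\eqref{det}
\[
\E\, e^{S_u}\cdot\E\, e^{-S_u}=\det(A^{1/2}BA^{1/2})
\le\exp\tr(A^{1/2}BA^{1/2}-1)=\exp\tr(T_a+T_b+T_aT_b).
\]
Since both marginals of $\sigma$ are $\rho$,
\[
\tr(T_a+T_b+T_aT_b)=\iint\big(a(x)+b(y)+a(x)b(y)\big)\,d\sigma
=\iint\big(e^{u(x)-u(y)}-1\big)\,d\sigma .
\]
The symmetry of $\sigma$ turns the exponential into a hyperbolic cosine, and
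\eqref{intro-key} is proved.

Inequality \eqref{exp} follows from $\cosh t-1\le\frac12t^2\cosh t$. When
$\|u\|_\Pi\le1$, applying it to $u$ and to $-u$ gives
$\E\, e^{|\Sb_u|}\le2e^2$. By homogeneity we obtain \eqref{mom}.
\end{proof}

\subsection{The change of measure}\label{sec-change}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Put $g_n=\exp(f\chi_{E_n})$. These functions are admissible, and $e^{F_n}$ is
a constant multiple of $\Psi_{g_n}$.

\medskip
\emph{Step 1: convergence of the densities.}
We have $\|u_j-u_n\|_\Pi\le\varepsilon_j+\varepsilon_n$. By \eqref{mom},
$\Sb_{u_n}$ converges in $L^2$ to some $Y$. So $F_n$ converges in probability
to $F=S_{f\chi_{E_0}}+Y$.

Since $u_n$ vanishes on $E_0$, we have $g_0e^{2u_n}=e^{2u_n}+(g_0-1)$. Also
$T_{e^{2u_n}}\ge e^{-2\|u_n\|_\infty}$. Formula \eqref{ratio} therefore gives
\[
\E\big[\Psi_{g_0}e^{2\Sb_{u_n}}\big]\le\E\big[e^{2\Sb_{u_n}}\big]\,
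\exp\Big(e^{2\|u_n\|_\infty}\int|g_0-1|\,d\rho\Big).
\]
The norms $\|u_n\|_\Pi$ are bounded, so by \eqref{exp} the right side is
bounded in $n$. Thus, for the finite measure $\Psi_{g_0}\PP_\Pi$, the sequence
$e^{\Sb_{u_n}}$ is bounded in $L^2$ and converges in measure to $e^Y$. It
therefore converges in $L^1$ for this measure. In other words,
\begin{equation}\label{L1}
e^{F_n}\longrightarrow e^F\quad\text{in }L^1(\PP_\Pi).
\end{equation}

\medskip
\emph{Step 2: the projection $\Pi^g$.}
We have $\|T_g-T_{g_n}\|\le e^{\varepsilon_n}-1\to0$, and each $T_{g_n}-1$ is
trace class. Hence $T_g-1$ is compact. Since $g>0$, the operator $T_g$ is
injective, and so it is invertible. It follows that $T_{g_n}$ is invertible
for large $n$ and that $T_{g_n}^{-1}\to T_g^{-1}$ in norm.

Let $J\colon L\to L^2(E,\mu)$ be multiplication by $\sqrt g$. Then
$J^*J=T_g$. So $J$ has closed range $\sqrt g\,L$, and $\Pi^g=JT_g^{-1}J^*$.
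For bounded $\Lambda$ we have
$\|\chi_\Lambda J\|_{HS}^2=\int_\Lambda g\,d\rho<\infty$, so $\Pi^g$ is
locally trace class.

\medskip
\emph{Step 3: identification of the limit.}
Let $0\le h\le1$, with $h=1$ off a bounded Borel set $\Lambda$. For large $n$
we have $\Lambda\subset E_n$, whence $g_nh=g_n+g(h-1)$. By \eqref{ratio},
\[
\frac{\E[\Psi_he^{F_n}]}{\E\, e^{F_n}}
=\frac{\E\,\Psi_{g_nh}}{\E\,\Psi_{g_n}}
=\det\big(1+T_{g_n}^{-1}T_{g(h-1)}\big).
\]
The operator $T_{g(h-1)}=J^*(h-1)J$ is trace class and does not depend on $n$.
Letting $n\to\infty$ and using \eqref{L1} and Step 2, we obtain
\[
\frac{\E[\Psi_he^{F}]}{\E\, e^{F}}
=\det\big(1+T_g^{-1}J^*(h-1)J\big)
=\det\big(1+(h-1)\Pi^g\chi_\Lambda\big).
\]
In the last step we exchanged the Hilbert--Schmidt factors
$T_g^{-1}J^*\chi_\Lambda$ and $(h-1)J$. By \eqref{DPP}, the measure
$e^F\PP_\Pi/\E\,e^F$ is $\PP_{\Pi^g}$.
\end{proof}

\end{document}
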